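# Tree counts in the age-dependent random connection model: all limit laws, and stability only for spiders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Owada proved a stable limit theorem for counts of spiders (rooted trees that branch only at the root) in the one-dimensional age-dependent random connection model with indicator profile. We determine the functional limit for every rooted tree, every value of the parameter γ, every dimension and every integrable monotone profile. This includes both critical values of γ. In the heavy-tailed regime the limit is an explicit functional of a scale-invariant random graph, and we prove that it is stable if and only if the tree is a spider. The same dichotomy decides whether the extremes are asymptotically Poisson. The method also covers cliques.

## 1. Model and results

### 1.1 The model

Fix $d\ge1$, $\gamma\in(0,1)$ and a non-increasing $\varphi:[0,\infty)\to[0,1]$ with $\kappa:=\int_{\mathbb R^d}\varphi(|x|^d)\,dx\in(0,\infty)$. A point $p=(x_p,u_p)\in\mathbb R^d\times(0,\infty)$ has *mark* $u_p$, and smaller marks are *older*. Let $\eta$ be a unit-rate Poisson process on $\mathbb R^d\times(0,\infty)$. The directed graph $G$ on $\eta$ contains each edge $q\to p$ independently with probability
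$$\pi(q,p)=\mathbf 1\{u_p<u_q\}\,\varphi\big(u_p^{\gamma}u_q^{1-\gamma}|x_p-x_q|^d\big).$$
For real $n>0$, let $G_n$ be the subgraph induced by the marks at most $n$. Then $G_1$ is the age-dependent random connection model of [1]. We call $d=1$, $\varphi=\mathbf 1_{[0,\beta]}$ the *hard model*.

Let $T$ be a finite tree with at least one edge, directed towards its root $r$. Write $b^+$ for the parent of $b\ne r$, and $\ell$ for the number of leaves (vertices without children). Put
$$H=\ell\gamma,\qquad \alpha=1/H .$$
We call $T$ a *spider* if no vertex other than $r$ has two or more children.

A *copy* is an injective homomorphism. Let $D_n(p)$ be the number of copies of $T$ in $G_n$ with root $p$. A deterministic point $p$ is always added to the graph, with independent edges. Put $\mu(u)=\mathbb E D_1((0,u))$ and $W_t=(0,t]\times(0,1]^{d-1}$. We study
$$N_n(t)=\sum_{p\in\eta:\ x_p\in n^{1/d}W_t}D_1(p),\qquad t\in[0,1].$$
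In the hard model, $N_n(1)$ is the sub-tree count of [2].

### 1.2 Previous results

* Hirsch and Owada [2, Theorems 2.4 and 2.6] treat spiders in the hard model. For $H>1/2$ they prove Poisson convergence of the rescaled values $D_1(p)$. For $H>1/2$, $H\neq1$, they prove that $N_n(1)$ has an $\alpha$-stable limit. They obtain the same for cliques when $\gamma>1/2$. Edge counts were treated earlier in [3]. Remark 2.3 of [2] conjectures that for other trees the variance of $D_1(p)$ may have a different order.
* Hirsch, Lachièze-Rey and Owada [4] prove a central limit theorem for trees with $H<1/2$, and one with rates for cliques with $\gamma<1/2$. They work in the hard model on a torus, and note that profiles of unbounded support would be substantially more involved.
* Hirsch, Owada and Tong [5] prove functional stable limit theorems for stars and cliques in the related hyperbolic random graph.

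To my knowledge, no limit theorem was known for a non-spider with $H\ge1/2$, or for any tree with $H\in\{1/2,1\}$.

### 1.3 New results

The *core* $T^\circ$ is the subtree formed by $r$ and all vertices with at least two leaves among their descendants. Thus $T$ is a spider exactly when $T^\circ=\{r\}$. The remaining vertices form $\ell$ disjoint paths, the *legs*. Say leg $i$ has $k_i\ge1$ vertices and is attached to the core vertex $b_i$. Put
$$m=\sum_{i=1}^\ell(k_i-1),\qquad c_T=\prod_{i=1}^\ell\frac{\kappa^{k_i}}{\gamma\,(k_i-1)!},\qquad a_n=c_T\,n^H(\log n)^m .$$

Give each copy $f$ of $T^\circ$ in the full graph $G$ the weight $\psi(f)=\prod_{i=1}^\ell u_{f(b_i)}^{-\gamma}$, and define
$$Z(p)=\sum_{f:\,f(r)=p}\psi(f),\qquad Y=Z((0,1)),\qquad X(A)=\sum_{p\in\eta\cap A}Z(p).$$
Let $v_T=\mathbb E\sum\psi(f)\psi(g)$, the sum being over ordered pairs of intersecting copies of $T^\circ$ whose union has oldest vertex $(0,1)$. We will show that $0<v_T<\infty$ and that $Y$ has all moments. For spiders, $Y=v_T=1$.

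Finally, set
$$\Lambda(K)=\begin{cases}\dfrac{K^{1-H}}{1-H},&H\ne1,\\[2mm] \log K,&H=1,\end{cases}\qquad e_n=\begin{cases}\mathbb EN_n(1),&H<1,\\ n\int_{1/n}^1\mu(u)\,du,&H=1,\\ 0,&H>1.\end{cases}$$

**Theorem 1 (all limit laws).** Let $T,d,\varphi,\gamma$ be arbitrary. In (i)–(iii), convergence is in the Skorokhod space $D[0,1]$ as $n\to\infty$, and $\mathcal B$ is standard Brownian motion.

(i) If $H<1/2$, then $(N_n-\mathbb EN_n)/\sqrt n\Rightarrow\sigma\mathcal B$ for some $\sigma\in(0,\infty)$.

(ii) If $H=1/2$, then
$$\frac{N_n-\mathbb EN_n}{\sqrt n\,(\log n)^{m+1/2}}\Rightarrow\sigma\mathcal B,\qquad \sigma^2=\frac{c_T^2\,v_T}{2m+1}.$$

(iii) If $H>1/2$, then for every box $W$ the limit
$$S(W)=\lim_{K\to\infty}\big[X(W\times(0,K])-|W|\,\Lambda(K)\,\mathbb EY\big]$$
exists in probability. The process $S(t):=S(W_t)$ has a càdlàg version, and
$$\big((N_n(t)-te_n)/a_n\big)_t\Rightarrow (S(t))_t .$$

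(iv) For every $H$, as point processes on $(0,\infty]$,
$$\sum_{p\in G_1:\ x_p\in n^{1/d}W_1}\delta_{D_1(p)/a_n}\ \Rightarrow\ \Xi:=\sum_{p\in\eta:\ x_p\in W_1}\delta_{Z(p)},$$
and $\mathbb E\,\Xi(y,\infty]=\mathbb E[Y^\alpha]\,y^{-\alpha}$.

The convergences in (iii) and (iv) hold jointly for any finite family of trees, with all limits built from the same $G$.

**Theorem 2 (stable only for spiders).** As $u\downarrow0$, $D_1((0,u))/\mu(u)\to Y/\mathbb EY$ in law and with all moments. If $H>1/2$, then $\mathbb P(S(1)>x)\sim\mathbb E[Y^\alpha]\,x^{-\alpha}$ as $x\to\infty$.

(a) If $T$ is a spider, then $\Xi$ is Poisson and, for $H>1/2$, $S$ is an $\alpha$-stable Lévy process.

(b) If $T$ is not a spider, then $\operatorname{Var}Y>0$ and $\Xi$ is not Poisson. For $H>1/2$, the increments of $S$ are dependent and $S(1)$ is **not stable**. Hence, for $H>1/2$, no centring and scaling of $N_n(1)$ gives a non-degenerate stable limit.

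In particular, $\operatorname{Var}D_1((0,u))$ has the order of $\mu(u)^2$ for every non-spider, which confirms the conjecture in [2, Remark 2.3].

The smallest non-spider has a root with one child that carries two leaves. For this tree and $\gamma>1/2$, the non-stable limit is
$$n^{-2\gamma}N_n(1)\Rightarrow(\kappa/\gamma)^2\sum_{p:\,x_p\in W_1}\ \sum_{q\to p}u_q^{-2\gamma}.$$

**Theorem 3 (cliques).** Theorems 1 and 2(a) also hold for cliques of any fixed size, rooted at their oldest vertex. Here $\ell=1$, $m=0$, $Y=v_T=1$, and $c_T$ is the constant given in Section 7.

For the hard model at $t=1$, part (i) is the window analogue of the central limit theorem in [4]. Parts (iii) and (iv) contain the limit theorems of [2].

Below, $C$ denotes constants that depend only on $T,d,\varphi,\gamma$ and, where present, an integer $k$.

## 2. Tools

**Scaling.** Direct integration gives, for $u_p<u_q$,
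$$\int\pi(q,p)\,dx_q=\int\pi(q,p)\,dx_p=\kappa\,u_p^{-\gamma}u_q^{\gamma-1},\qquad\text{and hence}\qquad \int\pi(q,p)\,dp=\frac{\kappa}{1-\gamma}.\tag{1}$$
The map $\theta_\lambda(x,u)=(\lambda^{-1/d}x,\lambda u)$ preserves Lebesgue measure and $\pi$; this is the rescaling of [1]. It therefore preserves the law of $G$ and maps $G_1$ to $G_\lambda$ in law. In particular $Z((x,s))\overset d=s^{-H}Y$.

**Cumulants.** The *pattern* of a tuple of copies records which vertices have the same image. By the multivariate Mecke formula [6, Theorem 4.4], the expected number of tuples with a given pattern is the integral, over the distinct images, of the product of $\pi$ over the distinct edges used.

Call a tuple *connected* if its intersection graph is connected. The Mecke integral factorises over connected components. Put $N(A)=\sum_{p\in\eta\cap A}D_1(p)$. Comparison with the moment–cumulant relation gives
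$$\operatorname{cum}\big(N(A_1),\dots,N(A_k)\big)=\mathbb E\,\#\{(f_1,\dots,f_k)\text{ connected}: f_i(r)\in A_i\},\tag2$$
provided the right side is finite for every subfamily. This is the diagram formula used in [7]. The same formula holds for $X$, with each core copy weighted by $\psi$.

Let $V_k(u)$ be the expected number of connected $k$-tuples of copies of $T$ in $G_1$ whose oldest vertex is the added point $(0,u)$. The oldest vertex of a tuple is one of its roots. So if all $A_i\subset W\times I$, then
$$0\le\operatorname{cum}\big(N(A_1),\dots,N(A_k)\big)\le|W|\int_IV_k(u)\,du.\tag3$$

**Association.** Call a functional of $G$ *increasing* if adding vertices or edges cannot decrease it. Increasing functionals are associated. To see this, apply Harris's inequality to the edges given $\eta$, and then the Poisson Harris–FKG inequality [6, Chapter 20] to the conditional expectations. The same holds with deterministic points added, and association passes to limits in probability. Association was used for this model in [4].

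Let $U$ be a centred càdlàg process with $U(0)=0$ and associated increments. Then for $y>0$,
$$\mathbb P\Big(\sup_{t\le h}|U(t)|>y\Big)\le\frac2y\,\mathbb E\big(|U(h)|-y/2\big)^+ .\tag4$$
The argument is that of Newman and Wright [8]. On a grid $t_1<\dots<t_k=h$, let $\tau$ be the first index with $U(t_\tau)>y$. The event $\{\tau\le j\}$ is increasing in the increments, so $\mathbb E[U(t_{j+1})-U(t_j);\tau\le j]\ge0$. Summing over $j$ gives $\mathbb E[U(h);\tau\le k]\ge y\,\mathbb P(\tau\le k)$. Hence $\frac y2\mathbb P(\tau\le k)\le\mathbb E(U(h)-y/2)^+$. Apply this also to $-U$ and refine the grid.

## 3. Overlapping copies

In this section all marks lie in $(0,1]$. Put
$$\delta=\gamma(1-\gamma),\qquad L(u)=1+\log(1/u),\qquad w(u)=u^{-H}L(u)^m .$$
For non-negative functions $h$ define
$$\mathsf I_sh(u)=\kappa\int_u^1(v/u)^{\gamma+s}h(v)\,\frac{dv}v,\qquad \mathsf M_sh(u)=\sup_{u\le v\le1}(v/u)^sh(v).$$
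By (1), $\int\pi(q,p)h(u_q)\,dq=\mathsf I_0h(u_p)$.

**Lemma 4.** Choose $\mathsf A_b\in\{\mathsf I_\delta,\mathsf M_\delta\}$ for each core vertex $b\ne r$, and $\mathsf A_b\in\{\mathsf I_0,\mathsf I_{-\delta},\mathsf M_0\}$ for each leg vertex. Define recursively $h_b=\prod_{c:\,c^+=b}\mathsf A_ch_c$, so that $h_b=1$ at the leaves. Then
$$h_r\le\mathsf M_\delta h_r\le Cw .$$
If $\mathsf A_b\ne\mathsf I_0$ for some leg vertex $b$, the bound improves to $Cw/L$.

*Proof.* Let $\chi_0(u)=u^{\delta/2-\gamma}\ge1$ and $\chi_j(u)=u^{-\gamma}L(u)^{j-1}$ for $j\ge1$. For all $j\ge0$, direct computation gives
$$\mathsf I_0\chi_j\le C\chi_{j+1},\qquad \mathsf I_{-\delta}\chi_j\le C\chi_j,\qquad \mathsf M_0\chi_j=\chi_j .$$
So a leg with $k$ vertices contributes a factor at most $Cu^{-\gamma}L^{k-1}$. If one of its operators is not $\mathsf I_0$, it contributes at most $C\chi_{k-1}\le Cu^{-\gamma}L^{k-2}$.

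For $v\ge u$ and real $\zeta$ we have $L(v)^\zeta\le L(u)^\zeta(1+\log(v/u))^{|\zeta|}$. Hence a bound of the form $Cu^{-\vartheta}L^\zeta$ is preserved by $\mathsf I_\delta$ when $\vartheta>\gamma+\delta$, and by $\mathsf M_\delta$ when $\vartheta>\delta$.

A core vertex other than $r$ has at least two legs below it, so its exponent satisfies $\vartheta\ge2\gamma>\gamma+\delta$. By induction towards the root, the bounds for the legs simply multiply. At the root, $\vartheta=H>\delta$. ∎

Since $\mathsf I_0\le\mathsf I_\delta$, the Mecke formula and Lemma 4 give
$$\mu(u)\le Cw(u),\qquad \mathbb E\sum_{f:\,f(r)=(0,u)}\Big(\frac u{u_{f(b)}}\Big)^\delta\le C\,\frac{w(u)}{L(u)}\quad\text{for each leg vertex }b,\tag5$$
where $f$ runs over copies of $T$ in $G_1$. For the second bound, use $u\le u_{f(b^+)}$ and take $\mathsf A_b=\mathsf I_{-\delta}$.

The next lemma bounds the cost of attaching a new copy to points already placed, uniformly in their positions.

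**Lemma 5.** Let $O$ be a non-empty set of vertices of $T$. Fix points $p_b=(x_b,u_b)$, $b\in O$, with marks in $[u,1]$. Put $\pi_b=\mathbf 1\{u_b>u_{b^+}\}$ if $b,b^+\in O$, and $\pi_b=\pi(p_b,p_{b^+})$ otherwise. Let
$$J=\int\mathbf 1\{u_r\ge u\}\prod_{b\ne r}\pi_b\ \prod_{b\notin O}dp_b .$$
Then $J\le Cw(u)(u/u_b)^\delta$ for each core vertex $b\in O$. If $O$ contains a leg vertex, then $J\le Cw(u)/L(u)$. In particular, $J\le Cw(u)$ always.

*Proof.* Let $J'$ be the same integral with the extra factor
$$\rho=(u_r/u)^\delta\prod_{c\in T^\circ\setminus\{r\}}(u_c/u_{c^+})^\delta .$$
On the support of the integrand, each factor of $\rho$ is at least $1$. By telescoping, $\rho\ge(u_b/u)^\delta$ for every core vertex $b$. It therefore suffices to prove $J'\le Cw(u)$, and $J'\le Cw(u)/L(u)$ when $O$ contains a leg vertex.

Choose $o\in O$ closest to $r$, and let $P$ be the path from $o$ to $r$. Then $P\cap O=\{o\}$. For $b\in O\setminus P$, bound $\pi_b$ by $\mathbf 1\{u_b>u_{b^+}\}$. Assign the $\mathsf M$-operator to each $b\in(O\cup P)\setminus\{r\}$ and the $\mathsf I$-operator to every other $b\neq r$. Use index $\delta$ on the core and index $0$ on the legs.

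Now eliminate the vertices from the leaves towards the root. The factors collected at $b$ are at most $h_b(u_b)$, and $b$ passes at most $\mathsf A_bh_b(u_{b^+})$ to its parent:

* if $b\notin O\cup P$, this follows by integrating over $p_b$;
* if $b\in O\cup P$, it follows from $u_b>u_{b^+}$. For $b\in P$ we keep the factor $\pi_b$ and postpone any integration.

At the root, $\mathbf 1\{u_r\ge u\}(u_r/u)^\delta h_r(u_r)\le\mathsf M_\delta h_r(u)$. Thus
$$J'\le\mathsf M_\delta h_r(u)\int\prod_{b\in P\setminus\{r\}}\pi(p_b,p_{b^+})\prod_{b\in P\setminus\{o\}}dp_b\ \le\ \Big(\frac\kappa{1-\gamma}\Big)^{|P|-1}\mathsf M_\delta h_r(u),$$
where we integrated from $r$ towards $o$ using (1). Every leg vertex in $O$ was assigned $\mathsf M_0$, so Lemma 4 finishes the proof. ∎

Call a pair of copies *bad* if the image of a leg vertex of one copy belongs to the other copy. Let $V_{\rm bad}(u)$ be the contribution of bad pairs to $V_2(u)$.

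**Proposition 6.** For every $k\ge1$ we have $V_k\le Cw^k$. Moreover $V_{\rm bad}\le Cw^2/L$.

*Proof.* There are finitely many patterns, so fix one. Order the copies so that the first has root $(0,u)$ and each later copy meets an earlier one.

For a later copy, let $O$ be the set of its vertices shared with earlier copies. An edge with an endpoint outside $O$ has not been used before, so it carries its own factor $\pi$. An edge inside $O$ still forces the order of its two marks. Integrate out the copies in reverse order. By Lemma 5 and (5), each costs at most $Cw(u)$.

Now let $(f,g)$ be a bad pair, ordered so that $f(r)=(0,u)$. If a leg vertex of $g$ is shared, Lemma 5 gives the bound $C\mu(u)w(u)/L(u)$. Otherwise $g(b)=f(b')$ for some core vertex $b$ and leg vertex $b'$. Then integrating out $g$ costs at most $Cw(u)(u/u_{f(b')})^\delta$, and the second bound in (5) applies. ∎

## 4. Removing the legs

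Let $\omega(s)=s^{-H}(1+\log_+(1/s))^m$. For $n\ge3$ and $s\le n$ we have $w(s/n)\le Ca_n\omega(s)$. Let $V_2^R(u)$ be the part of $V_2(u)$ coming from pairs whose roots are within spatial distance $Ru^{-1/d}$.

**Proposition 7.**

(a) For each $p=(x,s)$ and each $k$, $D_n(p)/a_n\to Z(p)$ in $L^k$, and $\mathbb E(D_n(p)/a_n)^k\le C\omega(s)^k$.

(b) $V_2(1/n)/a_n^2\to v_T\in(0,\infty)$. Also $V_2^R(1/n)/a_n^2\to v_T^R$, where $v_T^R\uparrow v_T$ as $R\to\infty$.

(c) For intervals $I$ bounded away from $0$ and $\infty$, $\operatorname{Var}X(W\times I)\le v_T|W|\int_Is^{-2H}ds$.

*Proof.* For $u\le1$ let
$$\nu_k(u)=\mathsf I_0^k1(u)=\frac{\kappa^ku^{-\gamma}}{(k-1)!}\int_u^1v^{\gamma-1}\log^{k-1}(v/u)\,dv,$$
and let $\nu_k(u)=0$ for $u>1$. For $u\le1$, $\nu_k(u)$ is at most $\kappa^ku^{-\gamma}\log^{k-1}(1/u)/(\gamma(k-1)!)$, and it is asymptotic to this bound as $u\downarrow0$.

By scaling, integrating out the legs attached to a core copy $f$ in $G_n$ gives the factor
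$$a_n\psi_n(f):=\prod_{i=1}^\ell\nu_{k_i}(u_{f(b_i)}/n).$$
This factor vanishes if $f$ is not contained in $G_n$. For core copies with root mark $s$,
$$\psi_n(f)\to\psi(f),\qquad \psi_n(f)\le C(1+\log_+(1/s))^m\,\psi(f).\tag6$$

In a pair that is not bad, all leg vertices are separate integration variables, so both sets of legs integrate out in this way. With Proposition 6 this gives
$$a_n^{-2}V_2(1/n)=\mathbb E\sum\psi_n(f)\psi_n(g)+O(1/\log n),$$
where the sum is over the pairs in the definition of $v_T$. The left side is bounded, so $v_T<\infty$ by Fatou's lemma. Also $v_T\ge\mathbb EY^2>0$. Dominated convergence and (6) now give (b), with $v_T^R$ defined by restricting to roots within distance $R$.

Part (c) follows from (2) for $X$. Indeed, by scaling, the intersecting pairs with oldest vertex $(x,s)$ have expected weight $v_Ts^{-2H}$.

For (a), note that $\mathbb ED_n(p)^k\le V_k(s/n)$ for $s\le n$, and $D_n(p)=0$ for $s>n$. This gives the moment bound. Put $Z_n(p)=\sum_{f(r)=p}\psi_n(f)$. Since $Z(p)\in L^2$, (6) gives $Z_n(p)\to Z(p)$ in $L^2$.

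The pairs rooted at $p$ that are not bad contribute exactly $a_n^2\,\mathbb EZ_n(p)^2$ to $\mathbb ED_n(p)^2$. Furthermore
$$\mathbb E[D_n(p)Z_n(p)]\ge a_n\,\mathbb EZ_n(p)^2,$$
as one sees by keeping only the terms in which the legs of the full copy avoid the core copy. Therefore
$$\mathbb E\big(D_n(p)/a_n-Z_n(p)\big)^2\le a_n^{-2}\,V_{\rm bad}(s/n)\to0 .$$
The moment bounds upgrade $L^2$ convergence to $L^k$ convergence. ∎

## 5. Proof of Theorem 1

As in [2], we separate the few very old roots from the rest.

### Parts (iii) and (iv)

Put $X_n(A)=a_n^{-1}\sum_{p\in\eta\cap A}D_n(p)$. Under $\theta_n$, the process $N_n(t)/a_n$ becomes $X_n(W_t\times(0,\infty))$. The point process in (iv) becomes the one with points $D_n(p)/a_n$, $x_p\in W_1$. We prove convergence in probability in this coupling. The coupling does not depend on $T$, so joint convergence follows.

For fixed $K\ge1$,
$$\sum_{p\in\eta\cap(W_1\times(0,K])}|D_n(p)/a_n-Z(p)|\to0\quad\text{in probability}.\tag7$$
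To see this, truncate each summand at $1$ and use the Mecke formula, Proposition 7(a) and bounded convergence.

*Part (iv).* Choose $k$ with $kH>1$. The expected number of $p\in\eta\cap(W_1\times(K,\infty))$ with $D_n(p)/a_n>y$ or $Z(p)>y$ is at most $Cy^{-k}\int_K^\infty s^{-kH}ds$. This tends to $0$ as $K\to\infty$, uniformly in $n$. Together with (7), it gives vague convergence in probability. The intensity is
$$\mathbb E\,\Xi(y,\infty]=\int_0^\infty\mathbb P(s^{-H}Y>y)\,ds=\mathbb E[Y^\alpha]y^{-\alpha}.$$

*Part (iii).* By Proposition 7(c), the centred variables $X(W\times(1,K])-|W|(\Lambda(K)-\Lambda(1))\mathbb EY$ are Cauchy in $L^2$ as $K\to\infty$. So $S(W)$ exists, and
$$S(W)=X(W\times(0,1])-|W|\Lambda(1)\mathbb EY+(\text{a centred }L^2\text{ variable}).\tag8$$

Let $\Delta_{n,K}(t)$ be $X_n(W_t\times(K,\infty))$ minus its mean. Then
$$X_n(W_t\times(0,\infty))-te_n/a_n=\big[X_n(W_t\times(0,K])-t\Lambda_n(K)\big]+\Delta_{n,K}(t).\tag9$$
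Here $\Lambda_n(K)$ is the integral $\int_0^K$, $\int_1^K$ or $-\int_K^n$ of $a_n^{-1}\mu(s/n)\,ds$, according as $H<1$, $H=1$ or $H>1$.

By Proposition 7(a) and dominated convergence, $\Lambda_n(K)\to\Lambda(K)\mathbb EY$. By (7), the bracket in (9) thus converges in probability, uniformly in $t$, to
$$S_K(t)=X(W_t\times(0,K])-t\Lambda(K)\mathbb EY .$$
By (3), scaling and Proposition 6,
$$\operatorname{Var}\Delta_{n,K}(1)\le a_n^{-2}\int_K^nV_2(s/n)\,ds\le CK^{1-2H}.$$
So (4) gives $\mathbb P(\sup_t|\Delta_{n,K}(t)|>y)\le Cy^{-1}K^{1/2-H}$, uniformly in $n$.

The left side of (9) does not depend on $K$. Hence $(S_K)$ is Cauchy in probability for the supremum norm, and its limit is a càdlàg version of $S$. Letting $n\to\infty$ and then $K\to\infty$ in (9) proves (iii). ∎

### Parts (i) and (ii)

If $H<1/2$, put $\sigma^2=\int_0^1V_2(u)\,du$, $\sigma_n^2=\sigma^2n$ and $\varepsilon_n=1/\log n$. Here $0<\sigma<\infty$ because $\mu\le V_2\le Cw^2$.

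If $H=1/2$, put $\sigma_n^2=\sigma^2n(\log n)^{2m+1}$ and $\varepsilon_n=1/(n\log n)$. Proposition 7(b) gives $V_2(u)\sim v_Tc_T^2u^{-1}\log^{2m}(1/u)$.

In both cases $n\int_{\varepsilon_n}^1V_2\sim\sigma_n^2$. Let $N_n'$ be the part of $N_n$ with root marks above $\varepsilon_n$, and let $U_n=(N_n'-\mathbb EN_n')/\sigma_n$.

*The removed part is negligible.* If $H<1/2$, its variance is at most $n\int_0^{\varepsilon_n}V_2=o(n)$, and (4) applies. If $H=1/2$, it vanishes identically with probability at least $1-n\varepsilon_n\to1$. Its mean is at most $Cn\int_0^{\varepsilon_n}w=O(\sqrt n(\log n)^{m-1/2})=o(\sigma_n)$. It therefore suffices to show $U_n\Rightarrow\mathcal B$.

*Covariances.* Fix $t>0$. By (3), $\limsup\operatorname{Var}U_n(t)\le t$. For a lower bound, keep in (2) only the pairs with the following properties:

* the oldest vertex has mark $u>\varepsilon_n':=\max(\varepsilon_n,n^{-1}\log n)$;
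* it lies at distance more than $R(n/\log n)^{1/d}$ from the complement of $n^{1/d}W_t$;
* the other root is within distance $Ru^{-1/d}$ of it.

Both roots of such a pair lie in the window. Hence
$$\operatorname{Var}N_n'(t)\ge(1-o(1))\,nt\int_{\varepsilon_n'}^1V_2^R(u)\,du .$$
Divide by $\sigma_n^2$, let $n\to\infty$ and then let $R\to\infty$. Use monotone convergence if $H<1/2$ and Proposition 7(b) if $H=1/2$. This gives $\operatorname{Var}U_n(t)\to t$. Since $U_n$ has stationary increments, $\operatorname{Cov}(U_n(s),U_n(t))\to s\wedge t$.

*Higher cumulants.* By (3) and Proposition 6, every joint cumulant of $U_n$ of order $k\ge3$ lies between $0$ and $Cn\sigma_n^{-k}\int_{\varepsilon_n}^1w^k$. For $H<1/2$ this is at most $n^{1-k/2}(\log n)^{O(1)}$. For $H=1/2$ it is at most
$$\frac{Cn\,(n\log n)^{k/2-1}(\log n)^{km}}{n^{k/2}(\log n)^{km+k/2}}=\frac C{\log n}.$$
By the method of moments, the finite-dimensional distributions converge to those of $\mathcal B$.

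*Tightness.* Split $[0,1]$ into $j$ equal intervals. Stationarity, (4) and uniform integrability give
$$\limsup_n\mathbb P\Big(\sup_{|s-t|\le1/j}|U_n(s)-U_n(t)|>3y\Big)\le\frac{2j}y\,\mathbb E\big(|\mathcal B(1/j)|-y/2\big)^+ .$$
The right side tends to $0$ as $j\to\infty$. ∎

## 6. Proof of Theorem 2

The first assertion is Proposition 7(a) with $p=(0,1)$ and $n=1/u$.

For a spider, $Z(p)=u_p^{-H}$. So $\Xi$ is Poisson by the mapping theorem, and $S$ is a Lévy process whose Lévy measure lives on $(0,\infty)$ and has tail $y^{-\alpha}$. This proves (a).

### The tail

Let $H>1/2$, so that $\alpha<2$. Put $\varepsilon=x^{-3\alpha/4}$, fix $\vartheta>0$, and let $x\to\infty$.

The variable $X(W_1\times(\varepsilon,1])$ has mean at most $C\varepsilon^{-H}=o(x)$ and variance at most $C\varepsilon^{1-2H}$. By Chebyshev's inequality it exceeds $\vartheta x$ with probability $O(x^{-3\alpha/4-1/2})=o(x^{-\alpha})$. The $L^2$ term in (8) also has tails $o(x^{-\alpha})$.

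The number $M$ of points in $W_1\times(0,\varepsilon]$ satisfies $\mathbb E[M;M\ge2]\le\varepsilon^2=o(x^{-\alpha})$. On $\{M\le1\}$, the indicator of $\{X(W_1\times(0,\varepsilon])>\vartheta x\}$ equals the number of these points with $Z(p)>\vartheta x$. By the Mecke formula,
$$\mathbb P\big(X(W_1\times(0,\varepsilon])>\vartheta x\big)=\mathbb E\min\{\varepsilon,\,Y^\alpha(\vartheta x)^{-\alpha}\}+o(x^{-\alpha})\sim\mathbb E[Y^\alpha](\vartheta x)^{-\alpha},$$
since $\varepsilon x^\alpha\to\infty$. As $\vartheta$ is arbitrary, (8) yields
$$\mathbb P(S(1)>x)\sim\mathbb E[Y^\alpha]x^{-\alpha},\qquad \mathbb P(S(1)<-x)=o(x^{-\alpha}).\tag{10}$$

**From now on $T$ is not a spider.** Then $r$ has a child $c$ in the core.

### The variance and the point process

By the Mecke formula, $\operatorname{Var}Y$ is the expected weight of the pairs of core copies rooted at $(0,1)$ that share a non-root vertex. This is at least $\mathbb E\sum_f\psi(f)^2>0$.

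Write $Z^q(p)$ for $Z(p)$ when the point $q$ is added as well. Let $p,q$ range over $W_1\times(0,\infty)$. The second factorial moment measure of $\Xi$ gives the set $(y,\infty]\times(y',\infty]$ the mass
$$\iint\mathbb P\big(Z^q(p)>y,\ Z^p(q)>y'\big)\,dp\,dq\ \ge\ \iint\mathbb P(Z^q(p)>y)\,\mathbb P(Z(q)>y')\,dp\,dq ,$$
by association and monotonicity. If $\Xi$ were Poisson, the left side would equal the finite product of the intensities. This would force
$$\iint\big[\mathbb P(Z^q(p)>y)-\mathbb P(Z(p)>y)\big]\,\mathbb P(Z(q)>y')\,dp\,dq=0\qquad\text{for all }y,y'>0,$$
where the integrand is non-negative. Integrating over $y$ and $y'$ gives
$$\iint\mathbb E[Z^q(p)-Z(p)]\ \mathbb EZ(q)\,dp\,dq=0 .$$
But this integrand is positive whenever $\pi(q,p)>0$, because $q$ can then be the image of $c$. Such pairs have positive measure, so $\Xi$ is not Poisson.

### Dependence

Let $H>1/2$ for the rest of this section.

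**Lemma 8.** If $A,B$ are disjoint boxes of positive volume, then $S(A)$ and $S(B)$ are not independent.

*Proof.* Since $\varphi>0$ near $0$, we can choose $\varepsilon$ so small that $\pi(q,p)>0$ whenever $x_p,x_q\in A\cup B$ and $u_p<u_q\le3\varepsilon$. Put $\xi_A=X(A\times(\varepsilon,2\varepsilon])\in L^2$, and define $\xi_B$ likewise.

By (2), $\operatorname{Cov}(\xi_A,\xi_B)$ is the expected weight of intersecting pairs. The pairs that share only the image of $c$, located in $A\times(2\varepsilon,3\varepsilon]$, have positive expected weight. So $\operatorname{Cov}(\xi_A,\xi_B)>0$.

By (8), $S(A)\wedge x\in L^2$ for each $x$. Write
$$S(A)\wedge x=(S(A)-\xi_A)\wedge x+\xi_{A,x}.$$
Then $0\le\xi_{A,x}\le\xi_A$, and $\xi_{A,x}\to\xi_A$ in $L^2$ as $x\to\infty$. The variable $S(A)-\xi_A$ is a limit of increasing functionals, since it simply omits the roots with marks in $(\varepsilon,2\varepsilon]$. By association, every square-integrable limit $F$ of increasing functionals therefore satisfies
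$$\liminf_{x\to\infty}\operatorname{Cov}(S(A)\wedge x,F)\ge\operatorname{Cov}(\xi_A,F).\tag{11}$$

Suppose $S(A)$ and $S(B)$ are independent. Taking $F=S(B)\wedge y$ in (11) gives $\operatorname{Cov}(\xi_A,S(B)\wedge y)\le0$ for all $y$. Now apply (11) with $B$ in place of $A$ and $F=\xi_A$. This gives $\operatorname{Cov}(\xi_A,\xi_B)\le0$, a contradiction. ∎

### Non-stability

We show that stability, combined with self-similarity, would force independence.

Let $k=2^d$, and split the cube $2W_1$ into unit cubes $A_1,\dots,A_k$. Scaling by $\theta_k$ gives $X(2W_1\times(0,K])\overset d=k^HX(W_1\times(0,kK])$. Also $k^H\Lambda(kK)-k\Lambda(K)=\mathbf 1_{\{H=1\}}k\log k$. Hence
$$\sum_{i=1}^kS(A_i)=S(2W_1)\overset d=k^HS(1)+\mathbf 1_{\{H=1\}}\,\mathbb EY\,k\log k .\tag{12}$$

Suppose $S(1)$ is stable. Let $S_0$ be the stable variable that plays the role of $S(1)$ for a spider with $\ell$ leaves. The tails of a stable law determine its index and its Lévy measure [9, §1.2]. So (10) forces
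$$S(1)\overset d=(\mathbb EY^\alpha)^{1/\alpha}S_0+z\qquad\text{for some }z\in\mathbb R .$$
If $H<1$, both $S(1)$ and $S_0$ are centred by (8), so $z=0$. If $H>1$, then $S(1)\ge0$ and $S_0$ has support $[0,\infty)$, so $z\ge0$. In all cases, including $H=1$, we have $(k^H-k)z\ge0$.

For a spider the summands in (12) are independent. So a sum of $k$ independent copies of $S_0$ has the law of $k^HS_0+\mathbf 1_{\{H=1\}}k\log k$. Note also that $(\mathbb EY^\alpha)^{1/\alpha}=\mathbb EY$ when $H=1$. Thus (12) shows that $\sum_iS(A_i)$ has the law of a sum of $k$ independent copies of $S(1)$, shifted by $(k^H-k)z\ge0$.

A stable law with no negative jumps has a finite Laplace transform [9, §1.2], so $\phi:=\mathbb Ee^{-S(1)}<\infty$. By the previous paragraph and association,
$$\phi^k\ \ge\ \mathbb E\prod_{i=1}^ke^{-S(A_i)}\ \ge\ \phi^{k-2}\,\mathbb Ee^{-S(A_1)-S(A_2)} .$$
Therefore
$$0\ge\mathbb Ee^{-S(A_1)-S(A_2)}-\phi^2=\iint e^{-x-y}\operatorname{Cov}\big(\mathbf 1\{S(A_1)\le x\},\mathbf 1\{S(A_2)\le y\}\big)\,dx\,dy .$$
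This is Hoeffding's identity. The integrand is non-negative by association, so it vanishes almost everywhere, and then everywhere by right-continuity. Hence $S(A_1)$ and $S(A_2)$ are independent, contradicting Lemma 8.

So $S(1)$ is not stable. It is non-degenerate by (10), and the last claim of (b) follows from the convergence of types theorem. ∎

## 7. Proof of Theorem 3

Let $T$ be the transitive tournament on $j\ge3$ vertices, whose copies are exactly the $j$-cliques. Let $r$ be its oldest vertex and $z$ its youngest. Take $T^\circ=\{r\}$ and call all other vertices leg vertices. Put $w(u)=u^{-\gamma}$, $\psi(f)=u_{f(r)}^{-\gamma}$ and $\psi_n(f)=\mu(u_{f(r)}/n)/a_n$.

The proofs of Proposition 7, Theorem 1 and Theorem 2(a) use the shape of $T$ only through Proposition 6 and (6). We verify both. As in [2], we view the other vertices as out-neighbours of the youngest.

*Proof of (6).* Let the root be $(0,u)$ and the youngest vertex $(x,v)$, and put $s=v/u$. A translation followed by $\theta_{1/v}$ moves the youngest vertex to $(0,1)$ and the root to $(s^{\gamma/d}y,1/s)$, where $dx=s^\gamma dy/v$. Hence
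$$\mu(u)=u^{-\gamma}\int_u^1v^{\gamma-1}\,\Gamma(v/u)\,dv .$$
Here, with $q_i=(x_i,u_i)$ for $1\le i\le j-2$,
$$\Gamma(s)=\iint\varphi(|y|^d)\prod_i\pi((0,1),q_i)\prod_{i<i'}\pi(q_i,q_{i'})\prod_i\Big[\mathbf 1\{u_i>1/s\}\,\varphi\big(u_i^{1-\gamma}|y-s^{-\gamma/d}x_i|^d\big)\Big]\,dq\,dy .$$
The integrand is at most $\varphi(|y|^d)\prod_i\pi((0,1),q_i)$, which is integrable by (1). As $s\to\infty$, the $i$th square bracket tends to $\varphi(u_i^{1-\gamma}|y|^d)$ almost everywhere, because $\varphi$ has only countably many discontinuities.

So $\Gamma$ is bounded and has a limit $\Gamma(\infty)$. This limit is positive because $\varphi>0$ near $0$. Thus $\mu\le Cw$ and $\mu(u)\sim c_Tu^{-\gamma}$ with $c_T=\Gamma(\infty)/\gamma$. This gives (6).

*Proof of Proposition 6.* Suppose a new copy shares a point $q$, of mark at least $u$, with earlier copies. Keep only the edges leaving $z$. By (1), each new vertex other than $z$ integrates to at most $\kappa/(1-\gamma)$. If $z$ itself is new, its edge to $q$ gives $\mathsf I_01(u_q)\le Cu_q^{-\gamma}$. In either case the copy costs at most
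$$Cu_q^{-\gamma}\le Cw(u)(u/u_q)^\delta .$$
Hence $V_k\le Cw^k$.

Now let $(f,g)$ be a bad pair with oldest vertex $f(r)=(0,u)$. The oldest vertex can only serve as a root, so $f(b)$ is shared for some $b\ne r$. Write $(u/u_b)^\delta=(u/u_z)^\delta(u_z/u_b)^\delta$ for the marks of $f$. Since $\int\pi(q,p)(u_q/u_p)^\delta\,dp=\kappa/(1-\gamma-\delta)<\infty$, keeping only the edges leaving $z$ gives
$$\mathbb E\sum_{f:\,f(r)=(0,u)}(u/u_{f(b)})^\delta\le C\,\mathsf I_{-\delta}1(u)\le Cu^{\delta-\gamma}\le Cw(u)/L(u).$$
Hence $V_{\rm bad}\le Cw^2/L$. ∎
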